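\documentclass[letterpaper,12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,cite}
\usepackage[title]{appendix}

\newtheorem{Theo}{Theorem}
\newtheorem{Lem}{Lemma}

\newcommand{\sP}{\mathsf{P}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\sN}{\mathsf{N}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\hb}{\bar{h}}
\newcommand{\Ib}{\bar{I}}
\allowdisplaybreaks

\title{A Short Proof of the Secure Degrees of Freedom Region of the Two-User MISO Broadcast Channel with Alternating CSIT}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
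Mukherjee, Tandon and Ulukus determined the secure degrees of freedom (s.d.o.f.) region of the two-user multiple-input single-output (MISO) broadcast channel with confidential messages (BCCM) when the channel state information at the transmitter (CSIT) alternates symmetrically among perfect ($\sP$), delayed ($\sD$) and none ($\sN$). Their proof time shares among eleven schemes, treats each shape of the region and each corner point separately, and bounds four different enhanced channels.

We give a short, self-contained proof of their theorem. It consists of a) two schemes of two slots each, one of which takes the CSIT state as a parameter; b) a greedy allocation that reaches every point of the region directly; and c) one entropy lemma, after which each outer bound takes a few lines.
\end{abstract}

\section{Introduction}
A multi-antenna transmitter can hide the message of one user from another only if it knows something about their channels. For the two-user MISO BCCM, the sum s.d.o.f.\ is $2$ with perfect CSIT and $0$ with none. Maddah-Ali and Tse \cite{MAT} discovered that outdated CSIT is still useful, because overheard interference can be retransmitted to the benefit of both users. Yang et al.\ \cite{YKPS} combined this idea with artificial noise \cite{GN} and showed that delayed CSIT gives a sum s.d.o.f.\ of $1$.

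Tandon et al.\ \cite{TJSP} let the CSIT of each user change over time, and solved the resulting nine-state problem without secrecy. With secrecy, Awan, Zaidi and Sezgin \cite{AZS} obtained inner and outer bounds for the four states formed from $\sP$ and $\sD$. Mukherjee, Tandon and Ulukus \cite{MTU} found the exact region for all nine states, and theirs is the only proof of this result that we know of. Much of its length goes into achievability. Eleven schemes are described, and the way they are mixed depends on the corner point and on several comparisons among the fractions of the states.

In this paper, we replace that case analysis by a counting argument. We regard the state of a slot as two letters. Every letter $\sP$ or $\sD$ yields one secure symbol on average, and a $\sD$ also costs half a multicast symbol. We therefore spend the $\sP$ letters first, and the inequalities that define the region say exactly that this greedy rule succeeds. For the converse, we work with subsets of the time slots, which makes channel enhancement unnecessary.

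The signaling ideas come from earlier work. The first slot of our main scheme creates keys as in \cite{YKPS,MTU}. Its second slot superposes zero-forced and overheard symbols as in \cite{MAT,TJSP}, and in state $\mathsf{DD}$ the whole is essentially scheme $S_2^1$ of \cite{MTU}. Our other scheme is $S_3^{3/2}$ of \cite{TJSP}, used here to carry a multicast symbol. Multicasting is treated as a separate resource in \cite{CYOG}, and deferred feedback is taken from scheme $S_3^1$ of \cite{MTU}. Our converse is a streamlined form of that in \cite{MTU}, and rests on the statistical equivalence arguments of \cite{YKPS,TJSP,MTU}. The new elements are a) one scheme, with one security proof, for all pairs of mirrored states; b) the greedy allocation and its merging step; and c) a form of the entropy lemma that serves the delayed and the absent CSIT together. No result of \cite{MTU} is assumed.

\section{System Model}\label{sec:model}
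A transmitter with two antennas sends independent uniform messages $W_1$ and $W_2$ to two single-antenna receivers, which observe
\begin{align}
Y(t)=\bH_1(t)\bX(t)+N_1(t),\qquad Z(t)=\bH_2(t)\bX(t)+N_2(t).
\end{align}
Here $\mathbb{E}\|\bX(t)\|^2\le P$, and the noises are i.i.d.\ $\mathcal{CN}(0,1)$. The $1\times2$ vectors $\bH_i(t)$ are i.i.d.\ over users and time, and have a density. We assume $\mathbb{E}\log(1+\|\bH_i(t)\|^2)<\infty$, which only says that a single link has finite capacity. Both receivers know the collection $\Omega$ of all channel vectors up to the block length $n$. The transmitter has private randomness.

Each slot has a state $I_1I_2\in\{\sP,\sD,\sN\}^2$, in which the letter $I_i$ has the following meaning.
\begin{itemize}
\item $\sP$: the transmitter learns $\bH_i(t)$ before it forms $\bX(t)$.
\item $\sD$: after the slot, receiver $i$ reports one vector $\bH_i(\tau)$ with $\tau\le t$. Normally $\tau=t$; otherwise the report is called \emph{deferred}. The schedule of reports is fixed with the code, and the channels of $\mathsf{NN}$ slots are never reported.
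\item $\sN$: receiver $i$ supplies nothing.
\end{itemize}
Remark 2 relates these rules to the wording of \cite{MTU}. The states form a known sequence, in any order, in which $I_1I_2$ has limiting frequency $\lambda_{I_1I_2}=\lambda_{I_2I_1}$. Put
\begin{align}
\lambda_{I}=\lambda_{IP}+\lambda_{ID}+\lambda_{IN}\quad (I=P,D,N),\qquad \mu=2\lambda_P-\lambda_{PP}.
\end{align}
Then $\lambda_P+\lambda_D+\lambda_N=1$, and $\mu$ is the fraction of slots whose state contains a $\sP$.

A rate pair $(R_1,R_2)$ is achievable if, for some sequence of codes, both error probabilities and both leakage rates $\frac1nI(W_1;Z^n,\Omega)$ and $\frac1nI(W_2;Y^n,\Omega)$ tend to zero. The s.d.o.f.\ region consists of the limits of $(R_1,R_2)/\log P$ along achievable pairs as $P\to\infty$.

\section{Main Result and Discussion}
\begin{Theo}[Mukherjee, Tandon and Ulukus \cite{MTU}]\label{thm}
A non-negative pair $(d_1,d_2)$ lies in the s.d.o.f.\ region if and only if
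\begin{align}
\max(d_1,d_2)&\le 1-\lambda_{NN},\label{b1}\\
\max(d_1,d_2)&\le \frac{2+2\lambda_P-\lambda_{PP}}{3},\label{b2}\\
d_1+d_2&\le 2(\lambda_P+\lambda_D),\label{b3}\\
\max(3d_1+d_2,\;d_1+3d_2)&\le 2+2\lambda_P.\label{b4}
\end{align}
\end{Theo}
Sections \ref{sec:schemes} and \ref{sec:ach} prove achievability, and Section \ref{sec:conv} proves the converse.

\subsubsection*{Remark 1. [Meaning of the bounds]}
Let $d_1\ge d_2$. Bound \eqref{b1} says that there are enough slots with some CSIT for user 1, and \eqref{b3} says that there are enough letters $\sP$ and $\sD$ for both users. The other two bounds read
\begin{align}
\max\left(0,\;d_1-\mu,\;d_1+d_2-2\lambda_P\right)\le 2(1-d_1).\label{budget}
\end{align}
In our scheme, the left side will be the demand for multicast symbols and the right side their supply.

\subsubsection*{Remark 2. [Feedback in the $\sD$ state]}
The text of \cite{MTU} lets a $\sD$ slot return any function of the past channels. Its proofs are more specific. The converse treats the channel of a user in state $\sN$ as never known, while scheme $S_3^1$ defers reports among $\mathsf{DN}$ and $\mathsf{ND}$ slots. Our rules accommodate both. Thus our converse covers every code covered in \cite{MTU}, and our achievability uses no kind of feedback that is not used there. Like \cite{MTU}, we rely on deferred reports only when $\lambda_{DN}>0$.

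The theorem fails if either of our two limits on what is reported is dropped. To see this, note that the scheme below tolerates long feedback delays. If $\mathsf{NN}$ slots could be reported, then $(\mathsf{DD},\mathsf{NN})$ with fractions $(\frac13,\frac23)$ could be operated as $(\mathsf{DN},\mathsf{ND},\mathsf{NN})$ with equal fractions. This gives $d_1=\frac23$, against \eqref{b1}. If a report could hold arbitrarily many vectors, then $(\mathsf{DD},\mathsf{PN},\mathsf{NP})$ with fractions $(\frac15,\frac25,\frac25)$ could be operated as $(\mathsf{DD},\mathsf{PD},\mathsf{DP})$. This gives $d_1+d_2=\frac75$, against \eqref{b3}.

\section{Constituent Schemes}\label{sec:schemes}
\subsection{A Linear Criterion for the Security Guarantee}
A \emph{block} is a finite set of slots whose inputs are linear in three vectors: the symbols $\bu\in\mathbb{C}^{k_1}$ of user 1, the symbols $\bv\in\mathbb{C}^{k_2}$ of user 2, and artificial noise $\bq$. The coefficients may depend on those channel vectors of the block that the transmitter knows at the time. Let $\mathbf{y}(\bu,\bv,\bq)$ and $\mathbf{z}(\bu,\bv,\bq)$ be the noiseless outputs. We call the block \emph{good} if it has two properties for almost all channel realizations.
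\begin{itemize}
\item \emph{Decodability}: $\mathbf{y}$ determines $\bu$, and $\mathbf{z}$ determines $\bv$.
\item \emph{Masking}: for every $\bu$ there is a $\bq$ with $\mathbf{z}(\bu,0,\bq)=0$, and for every $\bv$ there is a $\bq$ with $\mathbf{y}(0,\bv,\bq)=0$.
\end{itemize}

\begin{Lem}\label{lem:code}
By coding over many copies of a good block, the two users simultaneously achieve secure rates of $k_i\log P-o(\log P)$ bits per copy, $i=1,2$.
\end{Lem}
This is standard wiretap coding \cite{Wyner,CK,LMSY}. A proof is included in Appendix \ref{app:code}.

We write $\be_1,\be_2$ for the unit column vectors and $[h_1\;\;h_2]^\perp=[h_2\;\;{-h_1}]^T$. Almost surely, all channel coefficients are non-zero and $\bH_1(t),\bH_2(t)$ are linearly independent. We assume this throughout the section.

\subsection{Scheme $S(I_1,I_2)$}
This scheme uses a slot in state $I_1I_2$, labeled $t=1$, and a later slot in the mirrored state $I_2I_1$, labeled $t=2$. User $i$ receives two symbols if $I_i\ne\sN$, and none otherwise. For each of $I_1,I_2$ that equals $\sD$, one symbol must afterwards be \emph{multicast}, that is, delivered to both receivers. The inputs are
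\begin{align}
\bX(1)=\alpha\mathbf{a}+\beta\mathbf{b},\qquad \bX(2)=\bX_1+\bX_2,
\end{align}
with the terms given in Table \ref{tab}. Each entry uses only the CSIT that its letter provides.

\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|ccc|}\hline
$I_1$&$\alpha$&$\mathbf{b}$&$\bX_1$\\\hline
$\sP$&$u_1$&$\bH_1(1)^\perp$&$u_2\bH_2(2)^\perp$\\
$\sD$&$q_1$&$\be_2$&$[u_1+y(1)\;\;\;u_2]^T$\\
$\sN$&$q_1$&$\be_2$&$0$\\\hline
\end{tabular}\quad
\begin{tabular}{|c|ccc|}\hline
$I_2$&$\beta$&$\mathbf{a}$&$\bX_2$\\\hline
$\sP$&$v_1$&$\bH_2(1)^\perp$&$v_2\bH_1(2)^\perp$\\
$\sD$&$q_2$&$\be_1$&$[v_1+z(1)\;\;\;v_2]^T$\\
$\sN$&$q_2$&$\be_1$&$0$\\\hline
\end{tabular}
\caption{Scheme $S(I_1,I_2)$. Here $y(t)=\bH_1(t)\bX(t)$ and $z(t)=\bH_2(t)\bX(t)$.}\label{tab}
\end{table}

The interference terms in the second slot are
\begin{align}
c_1=\bH_2(2)\bX_1,\qquad c_2=\bH_1(2)\bX_2.
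\end{align}
If $I_i\neq\sD$, then $c_i=0$. If $I_i=\sD$, the transmitter computes $c_i$ from the report and multicasts it. In either case, both receivers end up with $c_1$ and $c_2$.

\emph{Decodability}: Receiver 1 has $\bH_1(2)\bX_1=y(2)-c_2$ and $\bH_2(2)\bX_1=c_1$, so it finds $\bX_1$. If $I_1=\sD$, it subtracts $y(1)$ to obtain $(u_1,u_2)$. If $I_1=\sP$, then $\bX_1$ gives $u_2$, and $y(1)=u_1\bH_1(1)\mathbf{a}$ gives $u_1$.

\emph{Masking}: Fix $\bu$ and let $\bv=0$. It suffices to arrange $z(1)=c_1=0$, since then $\bX_2$, $c_2$ and $z(2)$ vanish too. If $I_2=\sP$, then $z(1)=0$ already. Otherwise $\beta$ is noise, and we take it to be the multiple of $\alpha$ for which $z(1)=0$. As $\mathbf{a}$ and $\mathbf{b}$ are linearly independent, $\bX(1)$ is now $\alpha$ times a non-zero vector annihilated by $\bH_2(1)$. Hence $y(1)=\kappa\alpha$ with $\kappa\ne0$. If $I_1\ne\sD$, then $c_1=0$ already. If $I_1=\sD$, then $\alpha$ is noise, and we choose it so that $c_1=\bH_2(2)[u_1+\kappa\alpha\;\;\;u_2]^T=0$.

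Both arguments hold with the users exchanged.

\subsection{Scheme $S^c$ and Multicasting}
An \emph{idle} slot multicasts a symbol $c$ by sending $c\be_1$, which needs no CSIT. Scheme $S^c$ multicasts $c$ and also delivers one new symbol to each user. It uses a $\mathsf{PN}$ slot $t$ and an $\mathsf{NP}$ slot $t'$, in either order:
\begin{align}
\bX(t)=c\be_1+v\bH_1(t)^\perp,\qquad \bX(t')=c\be_1+u\bH_2(t')^\perp .
\end{align}
The noiseless outputs are an invertible linear function of $(c,u)$ at receiver 1, and of $(c,v)$ at receiver 2.

Now form a block from runs of the schemes $S(I_1,I_2)$, followed by runs of $S^c$ and idle slots, with separate symbols for every run. Suppose that each multicast symbol has its own idle slot or run of $S^c$, and put $c=0$ in the spare ones. Each receiver then sees exactly what was assumed above for each run of $S(I_1,I_2)$, together with its own symbols from $S^c$. Such a block is therefore good.

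\section{Achievability}\label{sec:ach}
Let $(d_1,d_2)$ satisfy \eqref{b1}--\eqref{b4}, with $d_1\ge d_2$ without loss of generality. We first decide what fraction of the slots to put to each use, and then place these uses in time.

\subsection{Couples and Merging}
By symmetry, the slots can be grouped into \emph{couples} with mirrored states $I_1I_2$ and $I_2I_1$. We say that such a couple holds the two letters $I_1$ and $I_2$. All amounts are measured per couple. A fraction $1-\lambda_{NN}$ of the couples hold a letter other than $\sN$, and a fraction $\mu$ hold a $\sP$. The total amounts of $\sP$ and $\sD$ letters are $2\lambda_P$ and $2\lambda_D$.

For $I\in\{\sP,\sD\}$, two couples with letters $(I,\sN)$ can be \emph{merged}: together they do the work of one couple $(I,I)$ and one idle couple.
\begin{itemize}
\item For $I=\sP$, run $S^c$ on both. This gives each user two symbols and multicasts two symbols, just as $S(\sP,\sP)$ and two idle slots would.
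\item For $I=\sD$, let each of the two $\mathsf{ND}$ slots report $\bH_2$ of a $\mathsf{DN}$ slot in place of its own. The $\mathsf{DN}$ slots then act as $\mathsf{DD}$ slots, and the $\mathsf{ND}$ slots are idle.
\end{itemize}

\subsection{The Greedy Allocation}
We mark letters $\sP$ and $\sD$ in two rounds.
\begin{enumerate}
\item Mark one letter in each of a fraction $d_1$ of the couples. Take a $\sD$ only when every couple holding a $\sP$ has been used. This is possible by \eqref{b1}.
\item Mark a further amount $d_2$ of letters, in any couples. Take a $\sD$ only when every $\sP$ is marked. This is possible by \eqref{b3}.
\end{enumerate}
Let $\delta$ be the amount of marked $\sD$ letters. If the second round takes a $\sD$, then $\delta=d_1+d_2-2\lambda_P$. Otherwise $\delta=\max(0,d_1-\mu)$. By \eqref{budget},
\begin{align}
\delta\le 2(1-d_1).\label{supply}
\end{align}

From now on, treat unmarked letters as $\sN$. Let $s$ be the fraction of couples with two marks. Each of them has a mark from the second round, so $s\le d_2$. The couples with one mark make up a fraction $d_1+d_2-2s\ge 2(d_2-s)$. Merge an amount $2(d_2-s)$ of them, in pairs of the same original type and with the same mark.\footnote{A couple whose only mark is a $\sD$ holds no $\sP$. If it was originally $(\sD,\sD)$, the reports needed for merging are already there. So reports are deferred only among true $\mathsf{DN}$ and $\mathsf{ND}$ slots.} This leaves $\delta$ unchanged, and the fractions of couples with two marks, one mark and no mark become
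\begin{align}
d_2,\qquad d_1-d_2,\qquad 1-d_1 .
\end{align}
Run $S(I_1,I_2)$ on the first kind, run $S(I_1,\sN)$ on the second, and leave the third idle. Per slot, user 1 receives $d_1$ symbols and user 2 receives $d_2$. Per couple, there are $\delta$ symbols to multicast and $2(1-d_1)$ idle slots, which is enough by \eqref{supply}.

\subsection{Placing the Schemes in Time}
Fix large integers $L$ and $F$. Form a block with $\lfloor Lx\rfloor$ couples for each scheme $S(I_1,I_2)$, and $\lceil Lx\rceil$ couples for $S^c$ and for idling, where $x$ is in each case the fraction of couples actually put to that use. Rounding in this way preserves the multicast balance. The block is thus good, with $k_i\ge 2Ld_i-O(1)$.

Cut the $n$ slots into $F$ consecutive frames of equal length. As $n\to\infty$, the state frequencies in every frame tend to $\lambda_{I_1I_2}$, so the allocation applies to every frame. Each frame then has enough slots of each use for $(1-O(1/L))\,n/(2LF)$ blocks. For each $f\le F-4$, run this many blocks as follows. Take the first slots of the schemes $S(I_1,I_2)$ from frame $f$, their second slots from frame $f+2$, and the multicasting slots from frame $f+4$. Deferred reports about a frame are made by the merged $\mathsf{ND}$ slots of the next frame. Every channel vector then arrives before it is needed. Nothing is sent in unused slots.

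By Lemma \ref{lem:code}, user $i$ obtains at least $d_i-O(1/L+1/F)$ s.d.o.f. Letting $L$ and $F$ grow slowly with $P$, and discarding any excess rate, we achieve $(d_1,d_2)$.

\section{Proof of the Converse}\label{sec:conv}
\subsection{Basic Facts and the Entropy Lemma}
Fix codes that achieve $(d_1,d_2)$. Let $\hb$ and $\Ib$ denote differential entropy and mutual information, conditioned on $\Omega$ and divided by $n\log P$. Write $a\lesssim b$ if $\limsup_{P}\limsup_{n}(a-b)\le0$. For a set $\cA$ of slots, let $Y_\cA=(Y(t))_{t\in\cA}$, and let $|\cA|$ be the size of $\cA$ divided by $n$. Every statement below also holds with the users exchanged. We use three facts:
\begin{gather}
0\le\hb(Y_\cA|V)\lesssim|\cA|,\label{F1}\\
\Ib(W_1;W_2,Z^n)\lesssim0,\label{F2}\\
d_1\lesssim\Ib(W_1;Y^n)\lesssim \Ib(W_1;Y_\cA)+1-|\cA|-\hb(Y_{\cA^c}|Y_\cA,W_1).\label{F3}
\end{gather}
In \eqref{F1}, $V$ is any collection of messages and outputs that does not involve the noise in $Y_\cA$. The lower bound holds because $h(N_1(t))=\log\pi e>0$. The upper bound holds because $h(Y(t)|\Omega)\le\log(1+P)+O(1)$, by the Gaussian entropy bound and Jensen's inequality. Next, \eqref{F2} follows from secrecy and Fano's inequality, as $I(W_1;W_2,Z^n|\Omega)\le I(W_1;Z^n|\Omega)+H(W_2|Z^n,\Omega)$. Finally, \eqref{F3} is Fano's inequality followed by the chain rule and \eqref{F1}.

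Let $\cT_i$ be the set of slots with $I_i\ne\sP$, and let $\cU_i$ be the set of slots whose vector $\bH_i(t)$ never reaches the transmitter. Put $\cT=\cT_1\cap\cT_2$ and $\cU=\cU_1\cap\cU_2$. Then
\begin{align}
|\cT_i|\to1-\lambda_P,\qquad|\cT|\to1-\mu,\qquad|\cU_i|\gtrsim\lambda_N,\qquad|\cU|\gtrsim\lambda_{NN}.
\end{align}

The \emph{coupled channel} is obtained by replacing $(\bH_2(t),N_2(t))$ with $(\bH_1(t),N_1(t))$ for $t\in\cU$, so that $Y_\cU=Z_\cU$. The inputs do not depend on these variables. Hence, for either receiver, the other receiver's channel vectors on $\cU$ can be deleted from $\Omega$, being independent of everything else that it sees in the original channel, and duplicates in the coupled one. The joint law of the messages, its outputs and the rest of $\Omega$ is the same in both channels. Equivocations and leakages are therefore unchanged, and \eqref{F1}--\eqref{F3} hold in the coupled channel as well.

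\begin{Lem}\label{lem:ent}
Suppose that either
\begin{itemize}
\item[(i)] in the original channel, $\cA\subseteq\cT_2$, and $V$ is empty or equals $W_2$; or
\item[(ii)] in the coupled channel, $\cA=\cU_2\setminus\cU_1$ and $V=(W_2,Z_{\cU_1})$.
\end{itemize}
Then
\begin{align}
\hb(Y_\cA|V)&\lesssim2\hb(Z_\cA|V),\label{L1}\\
\Ib(W_1;Y_\cA,V)&\lesssim\hb(Z_\cA|V).\label{L2}
\end{align}
\end{Lem}
The proof is in Appendix \ref{app:ent}.

\subsection{The Single User Bounds}
In the coupled channel, $\Ib(W_1;Y_\cU)=\Ib(W_1;Z_\cU)\lesssim0$. So \eqref{F3} with $\cA=\cU$ gives $d_1\le1-\lambda_{NN}$, which is \eqref{b1}.

In the original channel, let $r=\Ib(W_1;Y_\cT)$. Using \eqref{L2}, \eqref{F2}, \eqref{L1} with the users exchanged, and \eqref{F1}, in this order,
\begin{align}
r\lesssim\hb(Z_\cT)\lesssim\hb(Z_\cT|W_1)\lesssim2\hb(Y_\cT|W_1)=2\left(\hb(Y_\cT)-r\right)\lesssim2(1-\mu-r).
\end{align}
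Thus $r\lesssim\frac23(1-\mu)$. Now \eqref{F3} gives $d_1\lesssim r+\mu\lesssim(2+\mu)/3$, which is \eqref{b2}.

\subsection{The $d_1+d_2$ Bound}
Work in the coupled channel, with $\cA$ and $V$ as in (ii). Since $Y_\cU=Z_\cU$, the outputs $Y_{\cU_2}$ are part of $(Y_\cA,V)$. Also $\cA\subseteq\cU_1^c$. By \eqref{L2}, \eqref{F1}, and \eqref{F3} for user 2,
\begin{align}
\Ib(W_1;Y_{\cU_2})\lesssim\hb(Z_\cA|V)\le\hb(Z_{\cU_1^c}|Z_{\cU_1},W_2)\lesssim\Ib(W_2;Z_{\cU_1})+1-\lambda_N-d_2.
\end{align}
Add the same inequality with the users exchanged. The mutual informations cancel and leave $d_1+d_2\le2(1-\lambda_N)$, which is \eqref{b3}.

\subsection{The $3d_1+d_2$ and $d_1+3d_2$ Bounds}
Work in the original channel. By \eqref{F3}, \eqref{L2}, \eqref{F1}, and Fano's inequality for user 2,
\begin{align}
d_1-\lambda_P\lesssim\Ib(W_1;Y_{\cT_2})\lesssim\hb(Z_{\cT_2}|W_2)\le\hb(Z^n|W_2)\lesssim\hb(Z^n)-d_2.
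\end{align}
By \eqref{F2}, \eqref{F1}, \eqref{L1} with the users exchanged, and \eqref{F3} with $\cA=\emptyset$,
\begin{align}
\hb(Z^n)\lesssim\lambda_P+\hb(Z_{\cT_1}|W_1)\lesssim\lambda_P+2\hb(Y^n|W_1)\lesssim\lambda_P+2(1-d_1).
\end{align}
Together these give $3d_1+d_2\le2+2\lambda_P$. Exchanging the users yields the rest of \eqref{b4}, and Theorem \ref{thm} is proved.

\section{Conclusions}
We have rederived the s.d.o.f.\ region of the two-user MISO BCCM with alternating CSIT without identifying any of its corner points. Once mirrored states are paired, each letter of the state serves one user, and different pairs interact only through merging and a common budget of multicast symbols. The region consists of the pairs $(d_1,d_2)$ for which there are enough slots, enough letters and enough multicast capacity.

\begin{appendices}
\section{Proof of Lemma \ref{lem:code}}\label{app:code}
Let the $m$ entries of $(\bu,\bv,\bq)$ be i.i.d.\ and uniform on the disc of radius $\sqrt{P/m}$. Before transmission, divide each input by one plus the norm of its coefficient matrix. Then $\|\bX(t)\|^2\le P$ always. The noiseless outputs are only rescaled by known factors, so the block stays good. Let $\bY,\bZ$ be its noisy outputs and $\bH$ its channels.

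Let $G$ be a fixed matrix of rank $k$, let $\mathbf{s}$ be a vector of such symbols, and let $\mathbf{N}$ be the receiver noise. Then $h(G\mathbf{s}+\mathbf{N})=k\log P+O(1)$. The upper bound is the Gaussian one. For the lower bound, pick an invertible $k\times k$ submatrix, and condition on the symbols outside its columns and on the noise in its rows. Decodability says that the columns of $\bu$ add $k_1$ to the rank of the matrix of $\mathbf{y}$. Masking says that, in the matrix of $\mathbf{z}$, they lie in the span of the columns of $\bq$. Hence
\begin{align}
I(\bu;\bY|\bH)=k_1\log P+o(\log P),\qquad \ell:=I(\bu;\bZ|\bv,\bH)=o(\log P).\label{ranks}
\end{align}
Here we averaged over $\bH$ by dominated convergence. This is valid because, for fixed $\bH$, each entropy at receiver $i$ lies between $0$ and $\sum_t\log\left(\pi e(1+P\|\bH_i(t)\|^2)\right)$.

Fix $P$ and $\epsilon>0$, and take $M$ copies of the block. Draw i.i.d.\ codewords $\bu^M(W_1,J_1)$ of total rate $I(\bu;\bY|\bH)-\epsilon$, where $J_1$ is a uniform dummy index of rate $\max(0,\ell-\epsilon)$. Do the same independently for user 2, and draw $\bq$ afresh in each copy. (A user left with no positive message rate is simply given i.i.d.\ symbols.) On average over the second codebook, $\bv^M$ is i.i.d. By the random coding theorem, receiver 1 can then decode $(W_1,J_1)$, and $J_1$ can be decoded from $(W_1,\bZ^M,\bv^M,\bH^M)$. Let $C$ consist of $\bv^M$, $\bH^M$ and both codebooks; it is independent of $(W_1,J_1)$. By memorylessness and Fano's inequality,
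\begin{align}
I(W_1;\bZ^M,C)&=I(W_1,J_1;\bZ^M|C)-I(J_1;\bZ^M|W_1,C)\nonumber\\
&\le M\ell-M(\ell-\epsilon)+o(M)=M\epsilon+o(M).
\end{align}
The same holds for user 2. So, for some pair of codebooks, the two error probabilities and the two leakage rates sum to at most $2\epsilon+o(1)$. Letting $\epsilon\to0$ slowly with $M$ gives user 1 the secure rate $I(\bu;\bY|\bH)-\ell$, and likewise for user 2. The lemma follows from \eqref{ranks}.

\section{Proof of Lemma \ref{lem:ent}}\label{app:ent}
Fix $t\in\cA$. Let $T$ consist of $V$, the outputs $Z(\tau)$ with $\tau\in\cA$ and $\tau<t$, and all channel vectors except $\bH_2(t)$. We drop the index $t$. The pair $(\bH_2,N_2)$ is independent of $(\bX,T)$. In case (i), this is because it affects no input up to time $t$. In case (ii), it affects no input at all, and $t\notin\cU_1$.

Let $(\tilde\bH,\tilde N)$ be a copy of $(\bH_2,N_2)$ independent of everything else. Put $\tilde Z=\tilde\bH\bX+\tilde N$ and $\Gamma=(\bH_1,\bH_2,\tilde\bH)$. Since $(\tilde Z,\tilde\bH,T)$ and $(Z,\bH_2,T)$ have the same law, and $h(\tilde N)>0$,
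\begin{align}
h(Y|Z,T,\bH_2)&=I(Y;\tilde Z|Z,T,\bH_2,\tilde\bH)+h(Y|Z,\tilde Z,T,\bH_2,\tilde\bH)\nonumber\\
&\le h(\tilde Z|T,\tilde\bH)+h(Y|Z,\tilde Z,\Gamma)\nonumber\\
&=h(Z|T,\bH_2)+h(Y|Z,\tilde Z,\Gamma).\label{slot}
\end{align}

We claim that the last term is at most $o(\log P)$, uniformly in $t$ and in the code. Almost surely $\bH_1=a\bH_2+b\tilde\bH$ for some scalars $a,b$, and then $Y-aZ-b\tilde Z$ is noise of variance $\sigma^2=1+|a|^2+|b|^2$. We use this when $\sigma^2\le\log P$. Otherwise we use $\mathbb{E}[|Y|^2|\Gamma]\le P(1+\|\bH_1\|^2)(1+\rho/P)$, where $\rho=\mathbb{E}[\|\bX\|^2|\Gamma]$ has mean at most $P$. For large $P$, the Gaussian entropy bound gives
\begin{align}
h(Y|Z,\tilde Z,\Gamma)\le\log\log P+\Pr(\sigma^2>\log P)\log P+O(1)=o(\log P).
\end{align}

Summing \eqref{slot} over $t\in\cA$, by the chain rule and since conditioning reduces entropy, we get
\begin{align}
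\hb(Y_\cA|Z_\cA,V)\lesssim\hb(Z_\cA|V).\label{key}
\end{align}
By \eqref{F1} and \eqref{key}, $\hb(Y_\cA|V)\le\hb(Y_\cA,Z_\cA|V)\lesssim2\hb(Z_\cA|V)$, which is \eqref{L1}. Also, by \eqref{F1},
\begin{align}
\Ib(W_1;Y_\cA,V)\le\Ib(W_1;Z_\cA,V)+\hb(Y_\cA|Z_\cA,V).
\end{align}
As $(Z_\cA,V)$ is part of $(W_2,Z^n)$, \eqref{F2} and \eqref{key} now give \eqref{L2}.
\end{appendices}

\end{document}
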